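# Exactly persuasive public signaling: a fixed-parameter approximation scheme for submodular senders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study public persuasion of $n$ binary-action receivers with no externalities and $d$ states. Xu gave an $n^{O(d)}$-time algorithm for non-degenerate receivers, and an approximation scheme for monotone submodular senders that violates the receivers' incentive constraints. For monotone submodular senders we give a deterministic $(1-\varepsilon)$-approximation that is exactly persuasive, needs no non-degeneracy, and runs in time $(d/\varepsilon)^{O(d^3\log d)}$ times a fixed polynomial in the input length. We also treat state-dependent and non-monotone submodular objectives. Unconditional query lower bounds show that the exponent of $n$ must grow with $d$ if one asks for the exact optimum, or replaces submodular by XOS objectives.

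## 1. Introduction

### Model

There are $d\ge2$ states and a full-support prior $\lambda$ in the probability simplex $\Delta\subset\mathbb R^d$. Receiver $i\in[n]$ has a vector $u_i\in\mathbb Q^d$ giving his gain from action 1 over action 0 in each state. A set $S\subseteq[n]$ is a *response* at the posterior $p\in\Delta$ if
$$u_i\cdot p\ge0\quad(i\in S),\qquad u_i\cdot p\le0\quad(i\notin S).$$
Let $\mathcal R(p)$ be the set of responses at $p$. Its largest member is $S(p)=\{i:u_i\cdot p\ge0\}$.

The sender's utility in state $\theta$ is a function $f_\theta:2^{[n]}\to\mathbb Q_{\ge0}$, given by a value oracle. Write $f_p=\sum_\theta p_\theta f_\theta$.

A *scheme* is a finite list of signals $(\alpha_j,p_j,S_j)$ with $\alpha_j\ge0$, $S_j\in\mathcal R(p_j)$ and $\sum_j\alpha_jp_j=\lambda$. In state $\theta$, signal $j$ is sent publicly with probability $\alpha_jp_{j\theta}/\lambda_\theta$. All our schemes are therefore exactly persuasive. The value of a scheme is $\sum_j\alpha_jf_{p_j}(S_j)$, and $\mathrm{OPT}$ is the maximum value.

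The receivers are *non-degenerate* if every $d$ of the vectors $u_i$ are linearly independent. Let $N$ bound $n$, the input length, and the length of an oracle answer.

### Best previous results

- **Exact persuasiveness.** Xu [14, Theorem 3.2] computes an optimal scheme in time $n^{O(d)}\mathrm{poly}(N)$, for arbitrary objectives and non-degenerate receivers. That paper calls this fixed-parameter tractability, but the exponent of $n$ grows with $d$.
- **Relaxed persuasiveness.** Building on Cheng et al. [6], Xu [14, Theorem 4.1] allows an $\varepsilon$ violation of the incentive constraints. For state-independent submodular $f$, he obtains the factor $1-\varepsilon$ in the monotone case and $\frac12-\varepsilon$ in general. His proof gives running time $d^{O(\varepsilon^{-2}\log(1/\varepsilon))}\mathrm{poly}(N)$. Castiglioni and Gatti [4] extend the approach to state-dependent objectives. Castiglioni, Celli and Gatti [3] give a quasi-polynomial version for general objectives. Both also relax the incentive constraints.
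- **Hardness.** When $d$ is part of the input, any constant-factor approximation with exact persuasiveness is NP-hard, even for $f(S)=|S|$ (Dughmi and Xu [7]).

To my knowledge, no exactly persuasive approximation scheme was known in which the exponent of $n$ is independent of $d$.

### New results

All constants in the exponents below are absolute.

**Theorem 1.** Let $\varepsilon\in(0,1)$ and $\mathcal T=(d/\varepsilon)^{O(d^3\log d)}N^{O(1)}$. Exactly persuasive schemes with the following values can be computed deterministically.

- **(a)** If $f_\theta=f$ is monotone submodular: value at least $(1-\varepsilon)\mathrm{OPT}$, in time $\mathcal T$. The receivers are arbitrary.
- **(b)** If each $f_\theta$ is monotone submodular and the $u_i$ have integer entries in $[-H,H]$, where $H\ge1$: value at least $(1-\varepsilon)\mathrm{OPT}$, in time $\mathcal T\cdot(\log_2 2H)^d$.
- **(c)** If each $f_\theta$ is submodular with values in $[0,1]$: value at least $\kappa\,\mathrm{OPT}-\varepsilon$, in time $\mathcal T$. Here $\kappa=1$ if the receivers are non-degenerate or all $f_\theta$ are monotone, and $\kappa=\frac12$ otherwise.

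Since $(\log_2 2H)^d\le d^{O(d)}H$, the time in (b) has the form $\mathcal T$ whenever the payoffs are polynomially bounded. The constant $\frac12$ in (c) is optimal. When all $u_i=0$ the problem is unconstrained submodular maximization, where beating $\frac12$ takes exponentially many queries [8].

For Xu's class of monotone submodular senders, part (a) removes $d$ from the exponent of $n$, the non-degeneracy assumption, and the incentive violation. The algorithms with relaxed incentives remain faster for large $d$. By [7], an exactly persuasive approximation scheme cannot be polynomial in $d$ unless $\mathrm P=\mathrm{NP}$.

Compared with [14, Theorem 3.2], Theorem 1 gives up exact optimality and arbitrary objectives. Both concessions are necessary. Recall that a function is *XOS* if it is a maximum of nonnegative additive functions.

**Theorem 2.** Parts (i) and (ii) hold for non-degenerate receivers, state-independent objectives, $N=\mathrm{poly}(n)$, and randomized algorithms with success probability $2/3$.

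- **(i)** Let $n=2(d-1)m$ for an integer $m\ge2$. For monotone submodular $f$, a $(1-\frac1{8n})$-approximation needs at least $\frac23m^{d-1}-2$ value queries.
- **(ii)** Fix $d$ and $\eta\in(0,\frac16)$. For XOS $f$, a $(\frac12+3\eta)$-approximation needs $\Omega(n^{2\eta(d-1)})$ value queries.
- **(iii)** For $f(S)=|S|$, a $(1-\frac1{4n})$-approximation is W[1]-hard with parameter $d$.

By (i), the exponent $\Theta(d)$ in Xu's exact algorithm is optimal, and the exponent of $1/\varepsilon$ in Theorem 1 cannot be $o(d)$.

### Method

The optimal posterior may be the only point at which a valuable set of receivers is persuaded, so rounding posteriors to a grid fails. For additive $f$ one could sample receivers by weight, but a submodular function supplies no fixed weights. Our main step is the following geometric statement.

**Theorem 3.** Let $f:2^{[n]}\to[0,1]$ be submodular, $\sigma\subseteq\Delta$ a rational simplex of any dimension, and $\eta\in(0,1)$. Let $N$ also bound the description length of $\sigma$. In deterministic time $(d/\eta)^{O(d^3\log d)}N^{O(1)}$ one can compute a finite set $V\subseteq\sigma$ with
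$$\max_{q\in V,\ S\in\mathcal R(q)}f(S)\ \ge\ \max_{p\in\sigma,\ S\in\mathcal R(p)}f(S)-\eta .$$

We decompose $\sigma$ into simplices in which moving away from a suitable center loses almost nothing. In such a simplex the search reduces to the boundary. A failed attempt at decomposition yields a certificate with a numerical score. Two suitable certificates combine into one whose score is larger by a factor $1+\frac1{8d}$. Scores never exceed 1, so the recursion is shallow.

The proof of Lemma 6 adapts the primal-dual method for covering problems [1, 10, 13]. Lemma 7 is the usual construction of cuttings from geometric samples. The linear program over posteriors in Section 4 is standard [6, 12].

## 2. Tools

Besides Helly's theorem and linear programming, we use four facts.

**F1. Noise stability** [14, Theorem 4.9]. Let $F$ be nonnegative and submodular, and let $X$ be a fixed set. If $X'$ is a random set with $\Pr[e\in X\triangle X']\le\delta$ for every $e$, then $\mathbb E F(X')\ge(1-2\delta)F(X)$.

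**F2. Deterministic sampling** [5]. Suppose that, for a set system on a finite set $X$, the $O(r^D)$ traces of its sets on any $r$ elements can be listed in time $O(r^{D+1})$. Then in time $(D/\delta)^{O(D)}|X|$ one can compute $Z\subseteq X$ of size $O(D\delta^{-2}\log(D/\delta))$ such that every set $Q$ of the system satisfies
$$\left|\frac{|Q\cap Z|}{|Z|}-\frac{|Q|}{|X|}\right|\le\delta .$$

**F3. Unconstrained maximization** [2]. Maximizing a nonnegative submodular function has a deterministic polynomial-time $\frac12$-approximation.

**F4. Triangulation.** A $k$-dimensional polytope in $\mathbb R^d$, given by $r$ inequalities within an affine subspace, is a union of at most $r^k$ simplices of dimension $k$ spanned by its vertices. To find them, choose a vertex, recursively decompose the facets not containing it, and take cones. This takes $r^{O(d)}$ times polynomial time.

## 3. Proof of Theorem 3

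### 3.1 Literals and quiet simplices

Let $E=[n]\times\{+,-\}$ be the set of *literals*, with vectors $a_{(i,\pm)}=\pm u_i$. For $x\in\mathbb R^d$ put
$$P(x)=\{e\in E:a_e\cdot x>0\}.$$
For $T\subseteq E$, let $T^\pm=\{i:(i,\pm)\in T\}$ and
$$F(T)=\tfrac12\big(f(T^+)+f([n]\setminus T^-)\big).$$
The function $F$ is submodular with values in $[0,1]$. For $A,T\subseteq E$ define
$$h_A(T)=\max_{R\subseteq T}\big(F(A\cup R)-F(A)\big)\in[0,1].$$
The algorithm never evaluates $h_A$.

**Lemma 4.** If $A\subseteq A'$, then $h_A(T\cap A')+h_{A'}(T)\le h_A(T)$ for every $T$.

*Proof.* Choose maximizers $R_1\subseteq T\cap A'$ and $R_2\subseteq T\setminus A'$ for the two terms on the left. Since $A\cup R_1\subseteq A'$, submodularity gives
$$F(A'\cup R_2)-F(A')\le F(A\cup R_1\cup R_2)-F(A\cup R_1).$$
Add $F(A\cup R_1)-F(A)$ to both sides. ∎

For a simplex $\sigma$, let $A(\sigma)$ be the set of literals $e$ with $a_e\cdot x>0$ throughout the relative interior of $\sigma$. Equivalently, $a_e\cdot v\ge0$ at every vertex $v$, with strict inequality at some vertex. If $\tau\subseteq\sigma$ and the two have the same dimension, then $A(\sigma)\subseteq A(\tau)$.

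Call $\sigma$ *$\delta$-quiet with center $o$* if $o$ lies in the affine hull of $\sigma$ and
$$h_{A(\sigma)}(P(o))\le\delta.$$
The center need not lie in $\sigma$.

**Lemma 5 (pushing to the boundary).** Let $\sigma$ be $\delta$-quiet with center $o$. Let $p\in\sigma\setminus\{o\}$ and $S\in\mathcal R(p)$. Then there are a point $q$ on the relative boundary of $\sigma$ and a response $S'\in\mathcal R(q)$ with $f(S')\ge f(S)-2\delta$.

*Proof.* We may assume that $p$ is in the relative interior. Follow the ray from $o$ through $p$ to its last point $q$ in $\sigma$. Then $p=(1-t)o+tq$ with $0<t<1$. Put
$$X=\{i\in S:u_i\cdot q<0\},\qquad Y=\{i\notin S:u_i\cdot q>0\},\qquad S'=(S\setminus X)\cup Y.$$
Then $S'\in\mathcal R(q)$.

For $i\in X$ we have $u_i\cdot p\ge0>u_i\cdot q$, so $u_i\cdot o>0$. Likewise $u_i\cdot o<0$ for $i\in Y$. Hence
$$R:=(X\times\{+\})\cup(Y\times\{-\})\subseteq P(o).$$

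Write $A=A(\sigma)$ and $C=[n]\setminus A^-$. Literals in $A$ are positive at $p$ and nonnegative at $q$. Therefore $A^+\subseteq S\setminus X$ and $S\cup Y\subseteq C$. Submodularity gives
$$f(S)-f(S\setminus X)\le f(A^+\cup X)-f(A^+),$$
$$f(S\setminus X)-f(S')\le f(C\setminus Y)-f(C).$$
The right-hand sides sum to $2\big(F(A\cup R)-F(A)\big)\le2\delta$. ∎

### 3.2 Clauses and certificates

Fix a nonempty affine subspace $L$ of the affine hull of $\Delta$. A *clause* is a set $B\subseteq E$ with $|B|\le d$ such that $B\cap P(x)\neq\emptyset$ for every $x\in L$.

Given $D\subseteq E$, in polynomial time we can find
$$\text{a point }o\in L\text{ with }P(o)\subseteq D,\quad\text{or a clause disjoint from }D.\tag{1}$$
To do so, test the system $x\in L$, $a_e\cdot x\le0$ $(e\notin D)$. If it is infeasible, delete inequalities until it is minimally infeasible. By Helly's theorem at most $\dim L+1\le d$ inequalities remain, and they form a clause.

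A *certificate for $A\subseteq E$* is a finite list of clauses $B_t$ with weights $s_t>0$, for which there exist numbers $z_{t,e}>0$ $(e\in B_t)$ satisfying
$$\prod_{e\in B_t}z_{t,e}\ge s_t^{|B_t|}\quad\text{for all }t,\tag{C1}$$
$$z(T):=\sum_t\sum_{e\in B_t\cap T}z_{t,e}\le h_A(T)\quad\text{for all }T\subseteq E.\tag{C2}$$
Its *score* is $\sum_ts_t$. By (C1), $s_t\le\max_ez_{t,e}$. So (C2) with $T=E$ shows that **every certificate has score at most 1**.

**Lemma 6.** Given $A$, $L$ and an integer $m\ge2$, in time polynomial in $m$ and the input length one can find either

- a point $o\in L$ with $h_A(P(o))\le6/m$, or
- a certificate for $A$ of score at least $1/(dm^2)$.

*Proof.* Put $g(R)=F(A\cup R)-F(A)$ and $g(e\mid R)=g(R\cup\{e\})-g(R)$. Let $r=m|E|$ and $K=mr$.

Maintain *bins* $R_1,\dots,R_K\subseteq E$, initially empty, and *credits* $c_e$ for $e\in E$, initially zero. A literal $e$ is *exhausted* if it lies in $r$ bins, or if $g(e\mid R_k)\le0$ for all $k$. Let $D$ be the current set of exhausted literals with zero credit.

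Repeatedly apply (1) to $D$, and stop when it returns a point $o$. When it returns a clause $B$, do one of the following.

- **Insertion.** If some $e\in B$ has $c_e=0$, then $e$ is not exhausted. Insert it into a bin maximizing $g(e\mid R_k)$. Call this positive marginal a *payment* to $e$, and set $c_e$ equal to it.
- **Recording.** Otherwise let $y=\min_{e\in B}c_e>0$. Record $(B,y)$ and subtract $y$ from $c_e$ for every $e\in B$.

There are at most $r|E|$ insertions. Each recording reduces a positive credit to zero, so there are no more recordings than insertions. Credits lie in $[0,1]$ and are integer combinations of polynomially many values of $F$. The procedure therefore takes polynomial time.

*The records form a certificate.* Let $\pi_e$ be the total payment to $e$. For the record $(B_t,y_t)$, set $s_t=z_{t,e}=y_t/K$. Then (C1) holds.

Fix $T\subseteq E$. By submodularity, applied in the order of insertion, the payments from bin $k$ to literals of $T$ total at most $g(T\cap R_k)\le h_A(T)$. The amounts subtracted from $c_e$ total at most $\pi_e$. Thus
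$$z(T)\le\frac1K\sum_{e\in T}\pi_e\le h_A(T),$$
which is (C2). If the score $s$ is at least $1/(dm^2)$, return this certificate.

*Otherwise $o$ has the required property.* Let $\Pi=\sum_e\pi_e=\sum_kg(R_k)$. Every payment was either spent in recordings or remains as credit, so $\Pi\le dKs+|E|$. Consequently
$$\Pi/r\le dms+1/m\le2/m.$$

At termination, every $e\in D$ satisfies $g(e\mid R_k)\le\pi_e/r$ for all $k$. This is clear if the marginal is nonpositive. If it is positive, then $e\notin R_k$ and $e$ received $r$ payments. Each payment was at least the marginal of $e$ in bin $k$ at that time, hence at least the final marginal.

For $R\subseteq D$, submodularity now gives $g(R\cup R_k)\le g(R_k)+\Pi/r$. For uniformly random $k$, therefore,
$$\mathbb E\,g(R\cup R_k)\le\Pi/K+\Pi/r\le4/m.$$
Each literal lies in $R_k$ with probability at most $r/K=1/m$. Applying F1 to $F$ and the set $A\cup R$, and using $F\le1$, gives
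$$\mathbb E\,g(R\cup R_k)\ge g(R)-2/m.$$
So $g(R)\le6/m$ for all $R\subseteq D$. Since $P(o)\subseteq D$, we may return $o$. ∎

### 3.3 Combining certificates

**Lemma 7 (cutting).** Let $\sigma$ be a simplex with affine hull $L$. Let $(B_t,s_t)$ be weighted clauses of total weight $s>0$. In $d^{O(d)}$ times polynomial time, one can write $\sigma$ as a union of $d^{O(d)}$ simplices $\tau$ with affine hull $L$ such that, for each $\tau$, the clauses meeting $A(\tau)$ have total weight at least $s/2$.

*Proof.* Give literal $e$ the weight $w_e=\sum_{t:e\in B_t}s_t$. The total $W=\sum_ew_e$ is at most $ds$. Let $X$ contain $\lceil|E|w_e/W\rceil$ copies of each literal $e$, so $|X|\le2|E|$. Consider on $X$ the sets
$$Q(x,y)=\{e:a_e\cdot x>0>a_e\cdot y\},\qquad x,y\in\mathbb R^d.$$

Any $r\ge2$ linear forms on $\mathbb R^d$ have $r^{O(d)}$ sign vectors. These can be listed by adding the forms one at a time and solving linear programs. Thus F2 applies with $D=O(d)$ and $\delta=1/(4d^2)$, with polynomial overhead. It gives a sample $Z$ of size $d^{O(1)}$.

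A set $Q(x,y)$ that misses $Z$ contains at most $|E|/(2d^2)$ copies. Its weight is therefore at most $W/(2d^2)\le s/(2d)$.

Cut $\sigma$ by the hyperplanes $a_e\cdot x=0$ for $e\in Z$, ignoring forms that vanish on $L$. Decompose each closed full-dimensional cell by F4. This yields $d^{O(d)}$ simplices with union $\sigma$.

Fix one of them, $\tau$, and a point $x$ in its relative interior. For each of its at most $d$ vertices $v$, the set $Q(x,v)$ misses $Z$. So $\bigcup_vQ(x,v)$ has weight at most $s/2$.

Every clause contains a literal $e\in P(x)$. If $e\notin A(\tau)$, then $a_e\cdot v<0$ at some vertex $v$, so $e\in Q(x,v)$. Hence every clause missing $A(\tau)$ meets $\bigcup_vQ(x,v)$. These clauses have total weight at most $s/2$. ∎

**Lemma 8 (amplification).** Let $A\subseteq A'$. Let $\mathcal C$ and $\mathcal C'$ be certificates for $A$ and $A'$ respectively, each of score at least $s$. Suppose that the clauses of $\mathcal C$ meeting $A'$ carry at least half its score. Then one can construct a certificate for $A$ of score at least $(1+\frac1{8d})s$.

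*Proof.* Let $\rho=1+\frac1{2d}$, so $\rho^d\le2$. Concatenate the two lists. Multiply the weight of each clause of $\mathcal C$ that meets $A'$ by $\rho/2$, and halve all other weights. The resulting score is at least
$$\frac s2+\frac s2+\frac{\rho-1}2\cdot\frac s2=\Big(1+\frac1{8d}\Big)s.$$

Let $z$ and $z'$ be witnesses for $\mathcal C$ and $\mathcal C'$. Keep $z_{t,e}$ unchanged when $e\in A'$. Halve all other entries of $z$ and all entries of $z'$. Call the result $z''$.

For a clause $B_t$ of $\mathcal C$ that meets $A'$,
$$\prod_{e\in B_t}z''_{t,e}\ge2\,(s_t/2)^{|B_t|}\ge(\rho s_t/2)^{|B_t|}.$$
For the other clauses, both sides of (C1) scale equally. Finally, Lemma 4 gives
$$\begin{aligned}z''(T)&=\tfrac12z(T)+\tfrac12\big(z(T\cap A')+z'(T)\big)\\&\le\tfrac12h_A(T)+\tfrac12\big(h_A(T\cap A')+h_{A'}(T)\big)\le h_A(T),\end{aligned}$$
which is (C2). ∎

### 3.4 The recursion

Set $m=\lceil12d/\eta\rceil$ and
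$$\beta_j=\frac1{dm^2}\Big(1+\frac1{8d}\Big)^j.$$
A *quiet decomposition* of $\sigma$ is a list of $(6/m)$-quiet simplices, with their centers, that have the same dimension as $\sigma$ and whose union is $\sigma$.

The procedure $\mathrm{Refine}(\sigma,j)$ returns either a quiet decomposition of $\sigma$ or a certificate for $A(\sigma)$ of score at least $\beta_j$. Here $L$ is the affine hull of $\sigma$. For $j=0$, it applies Lemma 6 with $A=A(\sigma)$. For $j\ge1$, it proceeds as follows.

1. Call $\mathrm{Refine}(\sigma,j-1)$. If the result is a decomposition, return it. Otherwise let $\mathcal C$ be the certificate.
2. Apply Lemma 7 to $\sigma$ and $\mathcal C$. Call $\mathrm{Refine}(\tau,j-1)$ on each resulting simplex $\tau$.
3. If all these calls return decompositions, return their union.
4. Otherwise some call returns a certificate $\mathcal C'$ for $A(\tau)\supseteq A(\sigma)$. Return the combination of $\mathcal C$ and $\mathcal C'$ given by Lemma 8.

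All simplices in this recursion have affine hull $L$, so they have the same clauses. Correctness follows by induction on $j$.

Let $J=O(d\log(dm))$ be the least index with $\beta_J>1$. No certificate has score above 1, so $\mathrm{Refine}(\sigma,J)$ returns a quiet decomposition. The number of calls, and hence the number of simplices returned, is at most
$$\big(d^{O(d)}\big)^J=(d/\eta)^{O(d^2\log d)}.$$

Now define $V(\sigma)$ by induction on dimension. If $\sigma$ is a point, let $V(\sigma)=\sigma$. Otherwise compute a quiet decomposition. For each simplex $\tau$ in it, put into $V(\sigma)$:

- the center of $\tau$, if it lies in $\tau$;
- the set $V(\tau')$, for every facet $\tau'$ of $\tau$.

Take $p\in\sigma$ and $S\in\mathcal R(p)$, and choose a simplex $\tau$ of the decomposition containing $p$. If $p$ is its center, then $p\in V(\sigma)$. Otherwise Lemma 5 moves $(p,S)$ to a facet of $\tau$ at a loss of at most $12/m$. By induction, the total loss is at most $12(d-1)/m\le\eta$.

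*Running time.* There are fewer than $d$ levels of dimension, so there are $(d/\eta)^{O(d^3\log d)}$ calls in total.

Each simplex arises from at most $dJ$ nested subdivisions. New vertices solve linear systems of order at most $d$ built from old vertices and the $u_i$. Each subdivision therefore multiplies the bound on bit length by $d^{O(1)}$, and all coordinates have at most $d^{O(dJ)}N$ bits.

Each certificate concatenates at most $2^J$ outputs of Lemma 6. Each weight is multiplied at most $J$ times by $1/2$ or $\rho/2$. Thus each call costs $(d/\eta)^{O(d^2\log d)}N^{O(1)}$, excluding its subcalls. This proves Theorem 3. ∎

## 4. Proof of Theorem 1

A *box* is a nonempty set of the form $\{p\in\Delta:\ell\le p\le\ell'\}$, with rational $\ell,\ell'$ and coordinatewise inequalities.

**Corollary 9.** Let $Q$ be a box and $g\ge0$ a submodular function. Put $g^*=\max\{g(S):p\in Q,\ S\in\mathcal R(p)\}$. Within the time bound of Theorem 3, one can find $q\in Q$ and $S'\in\mathcal R(q)$ such that:

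1. if $g$ is monotone, then $g(S')\ge(1-\eta)g^*$;
2. if $g\le1$, then $g(S')\ge\kappa(g^*-\eta)$, where $\kappa=1$ for monotone $g$ or non-degenerate receivers, and $\kappa=\frac12$ otherwise.

*Proof.* By F4, $Q$ is a union of $d^{O(d)}$ simplices. Treat each simplex $\sigma$ as follows and keep the best answer.

For part 1, let $U$ be the union of $S(v)$ over the vertices $v$ of $\sigma$. Every response at a point of $\sigma$ is contained in $U$, and $g(U)\le dg^*$ by subadditivity. If $g(U)=0$, any point of $\sigma$ will do. Otherwise apply Theorem 3 to $S\mapsto g(S\cap U)/g(U)$ with accuracy $\eta/d$. Take the best pair $(q,S(q))$ with $q\in V$.

For part 2, apply Theorem 3 to $g$ and choose a response at each $q\in V$. If $g$ is monotone, $S(q)$ is best. If the receivers are non-degenerate, at most $d-1$ of them are indifferent at $q$, so we can try all responses. Otherwise apply F3 to the indifferent receivers, keeping the other actions fixed. ∎

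**The linear program.** We will construct a list of pairs $(q,S)$ with $S\in\mathcal R(q)$. It always includes $(\mathbf e_\theta,S(\mathbf e_\theta))$ for each unit vector $\mathbf e_\theta$. We output the scheme that solves
$$\max\sum\alpha_{q,S}f_q(S)\quad\text{subject to}\quad\sum\alpha_{q,S}\,q=\lambda,\quad\alpha\ge0,$$
with sums over the list. If listed pairs $(q_j,S_j')$ and weights $\alpha_j\ge0$ satisfy $\sum_j\alpha_jq_j\le(1+\gamma)\lambda$, then
$$\text{value of the output}\ \ge\ \frac1{1+\gamma}\sum_j\alpha_jf_{q_j}(S_j').\tag{2}$$
Indeed, divide the weights by $1+\gamma$ and fill the remainder with unit vectors, which contribute nonnegative value.

Set $\eta=1/\lceil4d/\varepsilon\rceil$. We specify a family of boxes below. For each box $Q$, we pick a vertex $x\in Q$, apply Corollary 9 to $g=f_x$, and add the resulting pair to the list.

### Parts (a) and (c)

Let $\lambda_{\min}=\min_\theta\lambda_\theta$. For each $a\in\{1,\frac12,\frac14,\dots\}$ with $a\ge\eta\lambda_{\min}$, and each $k\in\{1,\dots,2/\eta\}^d$, use the box
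$$Q(a,k)=\Big\{p\in\Delta:\ (k_\theta-1)\frac{\eta\lambda_\theta}a\le p_\theta\le k_\theta\frac{\eta\lambda_\theta}a\ \text{ for all }\theta\Big\}$$
if it is nonempty. There are $(d/\varepsilon)^{O(d)}N$ such boxes.

Fix an optimal scheme $(\alpha_j,p_j,S_j)$ with at most $d$ signals. One exists because, for fixed pairs $(p_j,S_j)$, the weights solve a linear program with $d$ equality constraints. Call signal $j$ *light* if $\alpha_j<\eta\lambda_{\min}$, and *heavy* otherwise.

For a heavy signal, choose $a$ with $a/2<\alpha_j\le a$. Since $\alpha_jp_j\le\lambda$, the point $p_j$ lies in some box $Q(a,k)$. Any two points $y,y'$ of that box satisfy
$$\alpha_j|y_\theta-y'_\theta|\le\eta\lambda_\theta\quad\text{for all }\theta.\tag{3}$$
Let $(q_j,S'_j)$ be the pair listed for this box. Summing (3) gives $\sum_{j\text{ heavy}}\alpha_jq_j\le(1+d\eta)\lambda$. So (2) applies with $\gamma=d\eta$.

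**Part (a).** Let $U=\bigcup_\theta S(\mathbf e_\theta)$, which contains every response. Full revelation and subadditivity give $\mathrm{OPT}\ge\lambda_{\min}f(U)$. Light signals therefore contribute at most $d\eta\,\mathrm{OPT}$ in total.

For heavy signals, Corollary 9(1) gives $f(S'_j)\ge(1-\eta)f(S_j)$. By (2), the output has value at least
$$\frac{(1-\eta)(1-d\eta)}{1+d\eta}\,\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$

**Part (c).** Each light signal contributes at most $\eta$. For a heavy signal, (3) gives $\alpha_j|f_y(S)-f_x(S)|\le\eta$ for every set $S$ and every $y$ in its box. Using this at $y=q_j$ and $y=p_j$, together with Corollary 9(2), gives
$$\alpha_jf_{q_j}(S'_j)\ge\kappa\,\alpha_jf_{p_j}(S_j)-3\eta.$$
By (2) and $\mathrm{OPT}\le1$, the output has value at least $\kappa\,\mathrm{OPT}-4d\eta\ge\kappa\,\mathrm{OPT}-\varepsilon$.

### Part (b)

Take a signal $(\alpha,p,S)$ of an optimal scheme. Write $p$ as a convex combination of vertices $v$ of the polytope
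$$\{y\in\Delta:u_i\cdot y\ge0\text{ for all }i\in S\}.$$
Split the signal accordingly, using the response $S(v)\supseteq S$ at $v$. By monotonicity, and linearity of $f_p$ in $p$, the value does not decrease.

By Cramer's rule, each positive coordinate of such a vertex is at least $(dH)^{-d}$. So some optimal scheme $(\alpha_j,p_j,S_j)$ uses only posteriors with this property.

Use all boxes in which each coordinate is either fixed at zero or restricted to an interval
$$\big[(1+\eta)^{-k-1},(1+\eta)^{-k}\big],\qquad k\in\mathbb Z,\quad 0\le k\le d\log_{1+\eta}(dH).$$
There are $(d/\varepsilon)^{O(d)}(\log_2 2H)^d$ such boxes, and every $p_j$ lies in one. Any two points of a box satisfy $y\le(1+\eta)y'$.

By Corollary 9(1), the pair listed for the box of $p_j$ satisfies
$$q_j\le(1+\eta)p_j,\qquad f_{q_j}(S'_j)\ge\frac{1-\eta}{(1+\eta)^2}f_{p_j}(S_j).$$
Now (2) with $\gamma=\eta$ gives value at least $(1-4\eta)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$. ∎

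## 5. Proof of Theorem 2

Parts (i) and (ii) use the standard hidden-set method for oracle lower bounds; see, for example, [8, 11].

**An embedding.** Let $k=d-1$ and take the uniform prior. Given $R\ge1$ and $\zeta\in(0,1)$, use coordinates $y\in\mathbb R^k$ on the affine hull of $\Delta$, defined by
$$p_j=\frac1d\Big(1+\frac{\zeta y_j}{dR}\Big)\quad(j\le k),\qquad p_d=1-\sum_{j\le k}p_j.$$
Every affine function of $y$ can be written as $u\cdot p$, and so defines a receiver.

If $y\in[-R,R]^k$, then $p\in\Delta$ and $p\le(1+\zeta)\lambda$. Any one such posterior can therefore be induced with probability at least $1-\zeta$.

**The receivers for (i) and (ii).** Take $R=m$. For each $j\in[k]$ and $s\in[m]$, create a *pair* $(j,s)$ of receivers with payoffs
$$y_j-s+\tfrac13\qquad\text{and}\qquad s-y_j+\tfrac13.$$
Thus $n=2km$. Perturb every entry of every $u_i$ by less than $1/10$ to make the receivers non-degenerate. Polynomially many bits suffice, since we need only avoid the zeros of $\binom nd$ determinants of degree $d$.

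Call a pair *full in $S$* if both its receivers lie in $S$. If $(j,s)$ is full in a response at $y$, then $|y_j-s|<\frac12$. So every response has at most one full pair for each $j$, and has size at most $K:=k(m+1)\le n$.

At $y=t\in[m]^k$ there is a unique response $S_t$. It has size $K$, and its full pairs are the $(j,t_j)$.

**Part (i).** Take $\zeta=1/(8n)$ and let
$$f^0(S)=\min(|S|,K)-\tfrac12\mathbf 1[|S|=K].$$
Let $f^t$ agree with $f^0$, except that $f^t(S_t)=K$. For all these functions, the marginal of adding an element to $S$ is:

- $1$ if $|S|\le K-2$;
- in $\{\frac12,1\}$ if $|S|=K-1$;
- in $\{0,\frac12\}$ if $|S|=K$;
- $0$ if $|S|>K$.

They are therefore monotone submodular.

For $f^t$ we have $\mathrm{OPT}\ge(1-\zeta)K$, so a successful scheme has value at least $K-\frac14$. Every response other than $S_t$ is worth at most $K-\frac12$. A successful scheme must therefore use $S_t$ with probability at least $\frac12$.

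Fix the random bits of an algorithm that makes at most $M$ queries, and run it on $f^0$. Its run on $f^t$ is identical unless $S_t$ is queried. Its output on $f^0$ can succeed for at most two values of $t$. So it succeeds for at most $M+2$ values of $t$. Averaging over the random bits gives $M+2\ge\frac23m^k$.

**Part (ii).** Take $\zeta=\eta$, $\ell=\lceil k/\eta\rceil$ and $m\ge\ell$. Let $f^0(\emptyset)=0$, and for nonempty $S$ let
$$f^0(S)=\max\Big\{\tfrac12+\eta,\ \max_X\frac{|S\cap X|}{2\ell}\Big\},$$
where $X$ ranges over unions of $\ell$ distinct pairs. Let $T_t$ be the union of the pairs $(j,t_j)$, and put
$$f^t(S)=\max\Big\{f^0(S),\frac{|S\cap T_t|}{2k}\Big\}.$$
These functions are XOS with values in $[0,1]$. Responses have at most $k$ full pairs, so $f^0\le\frac12+\eta$ on every response. On the other hand $f^t(S_t)=1$, so $\mathrm{OPT}\ge1-\eta$ for $f^t$.

If $f^t(S)\ne f^0(S)$, then $S$ has fewer than $\ell$ full pairs, and more than $2\eta k$ of the pairs $(j,t_j)$ are full in $S$. For fixed $S$ and uniformly random $t$, this has probability at most
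$$\mu=2^k(\ell/m)^{2\eta k}.$$

Again fix the random bits and run the algorithm on $f^0$. Its run on $f^t$ differs with probability at most $M\mu$. For the scheme it outputs on $f^0$, changing the objective to $f^t$ adds at most $\mu$ to the value in expectation over $t$. By Markov's inequality, that value exceeds $\frac12+2\eta$ with probability at most $\mu/\eta$.

Success requires value at least $(\frac12+3\eta)(1-\eta)>\frac12+2\eta$. Hence $(M+1/\eta)\mu\ge\frac23$, which gives $M=\Omega(n^{2\eta k})$ for fixed $d$ and $\eta$.

**Part (iii).** Given $r$ rational hyperplanes in $\mathbb R^k$, computing the largest number $c$ of them with a common point is W[1]-hard with parameter $k$ [9, Section 5].

By Cramer's rule, some optimal point lies in $[-R,R]^k$ for a computable $R$ of polynomial bit length. Represent each hyperplane by two receivers with opposite payoffs, so $n=2r$. At any posterior $p$, the size of $S(p)$ is $r$ plus the number of hyperplanes through $p$.

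Take $\zeta=1/(4n)$. Then $(1-\zeta)(r+c)\le\mathrm{OPT}\le r+c\le n$. A $(1-\frac1{4n})$-approximate scheme has value in $[r+c-\frac12,\,r+c]$, which determines $c$. ∎

## 6. Open questions

The best exponent of $1/\varepsilon$ lies between $\Omega(d)$ and $O(d^3\log d)$. I do not know whether the factor $(\log_2 2H)^d$ in Theorem 1(b) can be removed, or whether the additive error for non-monotone objectives can be made multiplicative.

## References

1. R. Bar-Yehuda and S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. *J. Algorithms* 2, 1981.
2. N. Buchbinder and M. Feldman. Deterministic algorithms for submodular maximization problems. *ACM Trans. Algorithms* 14, 2018.
3. M. Castiglioni, A. Celli and N. Gatti. Public Bayesian persuasion: being almost optimal and almost persuasive. arXiv:2002.05156.
4. M. Castiglioni and N. Gatti. Persuading voters in district-based elections. AAAI 2021; arXiv:2012.05002.
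5. B. Chazelle and J. Matoušek. On linear-time deterministic algorithms for optimization problems in fixed dimension. *J. Algorithms* 21, 1996.
6. Y. Cheng, H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han and S.-H. Teng. Mixture selection, mechanism design, and signaling. FOCS 2015.
7. S. Dughmi and H. Xu. Algorithmic persuasion with no externalities. EC 2017; arXiv:1609.06825.
8. U. Feige, V. Mirrokni and J. Vondrák. Maximizing non-monotone submodular functions. *SIAM J. Comput.* 40, 2011.
9. P. Giannopoulos, C. Knauer, G. Rote and D. Werner. The parameterized complexity of some geometric problems in unbounded dimension. arXiv:0906.3469.
10. S. Iwata and K. Nagano. Submodular function minimization under covering constraints. FOCS 2009.
11. P. M. Jensen and B. Korte. Complexity of matroid property algorithms. *SIAM J. Comput.* 11, 1982.
12. E. Kamenica and M. Gentzkow. Bayesian persuasion. *American Economic Review* 101, 2011.
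13. C. Koufogiannakis and N. E. Young. Greedy Δ-approximation algorithm for covering with arbitrary constraints and submodular cost. *Algorithmica* 66, 2013.
14. H. Xu. On the tractability of public persuasion with no externalities. SODA 2020; arXiv:1906.07359.
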